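\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}\def\cU{{\mathcal U}}
\def\E{\mathsf E}\def\P{\mathsf P}\def\R{\mathbb R}
\def\eps{\varepsilon}\def\ud{{\mathrm d}}\def\e{{\mathrm e}}\def\bg{\bar\gamma}
\numberwithin{equation}{section}

\title[Smoothness of optimal surfaces]{On the smoothness of optimal stopping surfaces\\ for jump-diffusions}
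\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider time-inhomogeneous jump-diffusions with a non-degenerate diffusion part, in any dimension and with an arbitrary L\'evy measure. Near regular points, their optimal stopping surfaces are $C^{2,\beta}$ in space and $C^{1,\beta/2}$ in time for every $\beta<1$, and they may fail to be $C^{2,1}$. If the jumps have a smooth density, possibly of infinite variation, a uniformly regular surface is $C^\infty$. Our hypotheses hold along the whole exercise boundary of the American basket put.
\end{abstract}

\maketitle

\section{Introduction}

Options on several assets, and investment or detection problems with several factors, lead to optimal stopping of multi-dimensional processes with jumps. In a Markovian model the solution is described by the surface that separates stopping from continuation. The regularity of this surface determines whether the associated free boundary problem has a classical solution. It is also an input for the integral equations from which the surface is computed.

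For uniformly elliptic diffusions without jumps the answer is classical. The boundary is smooth near non-degenerate points where the stopping set is not too thin \cite{C77,KN,CPS}, and Laurence and Salsa \cite{LS} proved smoothness for options on several assets. With jumps much less is known. In dimension one, continuity for the American put on a L\'evy process is proved in \cite{LM}. For jumps of finite activity, the put boundary is $C^1$ \cite{YJB,BX09}, and Bayraktar and Xing \cite{BX09} showed that it is $C^\infty$ if the jump distribution is regular. Cai, De Angelis and Palczewski \cite{CDP}, building on \cite{DeA,Pe}, proved continuity of monotone stopping surfaces for two-dimensional jump-diffusions. They left higher dimensions open, and observed that their method would need second derivatives of the value function to be continuous up to the boundary.

We determine how smooth these surfaces are, in every dimension, when the diffusion part is non-degenerate. We call a boundary point \emph{regular} if the stopping set has positive lower density there and the value function separates quadratically from the gain. Our results are as follows.
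\begin{itemize}
\item For an \emph{arbitrary} L\'evy measure and state-dependent coefficients, the surface near a regular point is $C^{2,\beta}$ in space and $C^{1,\beta/2}$ in time for all $\beta<1$. The second space derivatives of the value function are continuous up to it (Theorem \ref{thm:main}). No monotonicity or smooth-fit is assumed.
\item The spatial exponent is optimal, already for a planar Brownian motion with jumps of one fixed size (Theorem \ref{thm:sharp}).
\item If the jumps have a density which is smooth away from the origin, with the natural bounds, the surface is $C^\infty$ in space. It is $C^\infty$ in time and space if all its points are regular, uniformly (Theorem \ref{thm:smooth}). Infinite variation is allowed.
\item In L\'evy models all boundary points are regular, uniformly, for monotone problems and for the American basket put (Proposition \ref{prop:levy}).
\end{itemize}

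One cannot obtain these results by treating the jump term as a source and quoting the theory for diffusions. The Hessian of the value function is discontinuous across the boundary, so this source is in general merely continuous, and a continuous source does not even yield a $C^1$ boundary \cite{Bl}. For a L\'evy density of order $|\zeta|^{-d-Y}$, $0<Y<2$, the source is of class $C^{2-Y}$ at best, however smooth the boundary may be.

Our proof uses the partial Legendre transform, which Kinderlehrer and Nirenberg \cite{KN} introduced for local problems. The new observation is that it turns the contribution of each jump into a \emph{maximum of expressions that are affine in the unknown}, see \eqref{eq:bellman}. Such a maximum admits two difference quotients along the boundary, and both are bounded by the square of the jump size. That is exactly what a L\'evy measure can integrate. In the preliminary steps we adapt Caffarelli's directional monotonicity argument \cite[Ch.~4]{PSU} and use the classification of blow-ups in \cite{CPS}. In Proposition \ref{prop:levy} we compare derivatives of the value function with the expected stopping time, an idea taken from De Angelis and Stabile \cite{DS}.

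Sobolev regularity of the value function with jumps of infinite variation is proved in \cite{BX12}, and a probabilistic proof of $C^1$ regularity of the boundary for scalar diffusions is in \cite{DL}. There are separate theories for pure jump operators of stable type \cite{BFR,FRS,AR} and for the Kolmogorov operator \cite{Bow,Ny}. They do not apply to the operators considered here.

Section \ref{sec:setting} formulates the problem. Section \ref{sec:general} treats arbitrary jumps. Section \ref{sec:smooth} treats smooth densities and verifies our hypotheses in L\'evy models. Section \ref{sec:sharp} contains the counterexample, and Section \ref{sec:last} some closing comments.

\section{Setting}\label{sec:setting}

Let $d\ge1$ and let $Z$ be a c\`adl\`ag strong Markov process in $\R^d$ with generator
\[
\cL f=a:D^2f+b\cdot\nabla f+\cA f .
\]
Here $a(t,z)$ is a symmetric matrix, $a:D^2f=\sum a_{ij}\partial_{ij}f$, and
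\begin{equation}\label{eq:A}
(\cA f)(t,z)=\int_\Xi\Big(f(t,z+\gamma)-f(t,z)-1_{\{\bg(\xi)<1\}}\nabla f(t,z)\cdot\gamma\Big)\,m\,\nu(\ud\xi).
\end{equation}
The measure $\nu$ on $\Xi$ is $\sigma$-finite. The jump $\gamma=\gamma(t,z,\xi)\in\R^d$ and its intensity $m=m(t,z,\xi)\ge0$ may depend on time and state, and
\[
|\gamma(t,z,\xi)|\le\bg(\xi),\qquad \int_\Xi(\bg^2\wedge1)\,\ud\nu<\infty .
\]
Given a horizon $T\in(0,\infty]$, a discount rate $r\ge0$ and a continuous gain $g$, the value function is
\[
v(t,z)=\sup_{t\le\tau\le T}\E_{t,z}\Big[\e^{-\int_t^\tau r(s,Z_s)\ud s}g(\tau,Z_\tau)\Big].
\]
We set $u=v-g$, $\cC=\{u>0\}$ and $\cS=\{u=0\}$. As in \cite{CDP}, the problem is assumed well-posed: the entry time to $\cS$ is optimal, and the discounted value process is a supermartingale and a martingale up to that time.

Points of time-space are written $P=(t,z)$, while $\nabla$ and $D^2$ act on space variables. The space $W^{1,2}_q$ consists of the functions $f$ with $f,\partial_tf,\nabla f,D^2f\in L^q$. The class $C^{\beta/2,\beta}$ has H\"older exponent $\beta/2$ in time and $\beta$ in space. For $q>d+2$, functions in $W^{1,2}_q$ and their gradients belong to $C^{\beta/2,\beta}$ with $\beta=1-(d+2)/q$. We call $f$ semiconvex if $f+C|z|^2$ is convex in $z$ for some constant $C$. Finally, we write
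\[
T_kf(z)=f(z+k)-f(z)-\nabla f(z)\cdot k .
\]

\subsection{Examples of the operator $\cA$}
When $m\equiv1$, the operator $\cL$ generates the solution of
\begin{equation}\label{eq:sde}
\ud Z_s=b(s,Z_s)\ud s+\sqrt{2a(s,Z_s)}\,\ud B_s+\int_\Xi\gamma(s,Z_{s-},\xi)\,\tilde N(\ud s,\ud\xi).
\end{equation}
Here $B$ is a Brownian motion and $\tilde N$ is an independent Poisson measure with intensity $\nu$, compensated on $\{\bg<1\}$. This is the model of \cite{CDP} in dimension $d$. We impose no symmetry, density or moment condition on $\nu$. Thus we allow atoms, independent jumps in each coordinate, and Blumenthal--Getoor index equal to two.

The choice $\gamma=\xi\in\R^d$ with a variable $m$ gives jumps with a state-dependent density. We return to it in Section \ref{sec:smooth}.

\section{Smoothness of the stopping boundary: arbitrary jumps}\label{sec:general}

Fix an open interval $I\Subset(0,T)$ and put $\cO=I\times\R^d$. Constants may depend on the bounds in the next assumption, and on $\nu$ and $\bg$. Uniform statements refer to times in a compact subinterval of $I$.

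\begin{assumption}\label{ass:all}
The following conditions hold on $\cO$.
\begin{itemize}
\item[(i)] {\em(Diffusion)} The functions $a,b,r$ and all their derivatives are bounded, and $a$ is uniformly positive definite.
\item[(ii)] {\em(Jumps)} The functions $\gamma$ and $m$ are $C^2$ in $(t,z)$. The function $m$ and its derivatives up to order two are bounded. The first and second derivatives of $\gamma$ are bounded by $C(\bg\wedge1)$.
\item[(iii)] {\em(Gain)} For some $\rho_0>0$, the function $g$ is smooth, with bounded derivatives, within distance $\rho_0$ of $\cS$.
\item[(iv)] {\em(Value)} We have $v\in W^{1,2}_\infty(\cO)$ and $(\partial_t+\cL-r)v\le0$ a.e., with equality a.e.\ in $\cC$.
\end{itemize}
\end{assumption}

\begin{definition}\label{def:reg}
For $P=(t,z)$ let $Q_\rho(P)=(t,t+\rho^2)\times B_\rho(z)$. A point $P\in\partial\cC\cap\cO$ is \emph{$c$-regular} if
\begin{equation}\label{eq:reg}
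\sup_{Q_\rho(P)}u\ge c\rho^2\quad\text{and}\quad|\cS\cap Q_\rho(P)|\ge c\,|Q_\rho(P)|\qquad\text{for all }\rho<c.
\end{equation}
It is \emph{regular} if it is $c$-regular for some $c>0$.
\end{definition}

Condition (iv) is a consequence of standard estimates, as the next lemma shows. For diffusions, arguments of this kind go back to Krylov \cite{Kr}.

\begin{lemma}\label{lem:W}
Let $Z$ solve \eqref{eq:sde} and let {\rm(i)--(ii)} hold. If $v$ is bounded, Lipschitz and semiconvex on $\cO$, then {\rm(iv)} holds on every $I'\times\R^d$ with $I'\Subset I$. This applies, in particular, if $T<\infty$, {\rm(i)--(ii)} hold on $[0,T]\times\R^d$, and $g$ and all its derivatives are bounded.
\end{lemma}

\begin{proof}
Fix $(t,z)$ and a small $s>0$. Let $Z'$ be the position at time $t+s$ of the solution of \eqref{eq:sde} started at $(t,z)$, with the jumps $\{\bg\ge1\}$ removed. These jumps occur with probability $O(s)$, so the supermartingale property gives $\E v(t,Z')\le v(t,z)+Cs$.

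Condition on the path of $B$, which removes the compensated jump integral. Then $\bar Z=\E[Z'|B]$ differs from $z+\sqrt{2a(t,z)}(B_{t+s}-B_t)$ by $O(s)$ in $L^1$, and $\E|Z'-\bar Z|^2\le Cs$. By semiconvexity and Jensen's inequality,
\[
\E\, v\big(t,z+\sqrt{2a(t,z)}B_s\big)\le v(t,z)+Cs .
\]
For a subgradient $\ell$, the function $k\mapsto v(t,z+k)-v(t,z)-\ell\cdot k+C|k|^2$ is convex and non-negative. Its mean over $B_{2\sqrt s}$ is at most $Cs$, hence so is its supremum over $B_{\sqrt s}$. Thus $D^2v$ is bounded.

By dynamic programming, $v$ is a viscosity solution of the variational inequality (see \cite{Ph}). It has a parabolic second order expansion at a.e.\ point, and (iv) follows.

For the last claim write $u=\sup_\tau\E\int_t^\tau\e^{-\int r}h\,\ud s$, where $h=(\partial_t+\cL-r)g$ has bounded derivatives up to order two. Start the equation from different points, driven by the same noise. By Gronwall's lemma, first differences in $(t,z)$ with step $k$ are $O(|k|)$ in $L^4$, and symmetric second differences in $z$ are $O(|k|^2)$ in $L^1$, uniformly in time. Both bounds pass to the pay-off of any fixed stopping time. Hence $u$ is Lipschitz and semiconvex.
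\end{proof}

To interpret Definition \ref{def:reg}, define near $\cS$
\[
F=rv-b\cdot\nabla v-\cA v-\partial_tg-a:D^2g .
\]
This function is uniformly continuous, because the jumps with $\bg<\eps$ contribute at most $C\int_{\{\bg<\eps\}}\bg^2\ud\nu$ to $\cA v$. Moreover,
\begin{equation}\label{eq:F}
\partial_tu+a:D^2u=F\,1_{\{u>0\}}\quad\text{a.e.}
\end{equation}
If $F(P)>0$, the first inequality in \eqref{eq:reg} follows from the maximum principle. The second holds, for instance, if the sections of $\cS$ increase with time and satisfy an interior cone condition. The next theorem is therefore Caffarelli's alternative for jump-diffusions: where $F>0$, either $\cS$ has zero lower density or the boundary is a classical surface.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:all} hold and let $P_0$ be regular. There are linear coordinates $z=(x,y)\in\R\times\R^{d-1}$ and a neighbourhood $\cU$ of $P_0$ such that $\cC\cap\cU=\{x>x_*(t,y)\}\cap\cU$, where
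\[
\partial_tx_*,\ \nabla_yx_*,\ D^2_yx_*\in C^{\beta/2,\beta}\qquad\text{for every }\beta<1 .
\]
All points of $\partial\cC\cap\cU$ are regular, $v\in C^1(\cU)$, and $D^2v$ extends continuously from $\cC\cap\cU$ to $\overline\cC\cap\cU$. On the boundary, $D^2u=F\,n\otimes n/(an\cdot n)$, where $n$ is the spatial normal.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Localisation and a linear estimate}
Fix a small $\eps_0>0$ and a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Put $\nu^0=\chi(\bg/\eps_0)\nu$. The measure $\nu^1=\nu-\nu^0$ is finite. Near $\cS$ we have
\begin{equation}\label{eq:loc}
(\partial_t+\cL^0)u\le f\ \text{ a.e.},\qquad(\partial_t+\cL^0)u=f\ \text{ a.e.\ in }\{u>0\},
\end{equation}
where
\begin{gather*}
\cL^0=a:D^2+\tilde b\cdot\nabla-\tilde r+\cA^0,\qquad \cA^0u=\int T_\gamma u\;m\,\ud\nu^0,\\
\tilde b=b-\int_{\{\bg<1\}}\gamma m\,\ud\nu^1,\qquad \tilde r=r+\int m\,\ud\nu^1,\\
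f=-(\partial_t+\cL^0)g-\int v(t,z+\gamma)\,m\,\ud\nu^1 .
\end{gather*}
The function $f$ is Lipschitz in $(t,z)$ and $C^{1,1}$ in $z$. Note that $F=f-(\tilde b\cdot\nabla-\tilde r+\cA^0)u$. After multiplying $\bg$ by a constant, we may assume that it bounds $\gamma$ together with its first and second derivatives.

In the next lemma, $\cQ_R=(-R^2,R^2)\times D_R$. The sets $D_R$ are either the balls $B_R$ or the half-balls $B_R\cap\{w_1>0\}$. For a function $\phi(t,w)$ let
\[
[\phi]_\eps(t,w)=\sup_{0<|w'-w|<\eps}\frac{|\phi(t,w')-\phi(t,w)|}{|w'-w|},
\]
where $w'$ ranges over the domain of $\phi(t,\cdot)$. Let $d<q_0<q$. By Morrey's inequality, $[\phi]_\eps^{q_0}$ is bounded by a multiple of the Hardy--Littlewood maximal function of $|\nabla\phi|^{q_0}$, taken over radii up to $\eps$. Hence
\begin{equation}\label{eq:max}
\|[\phi]_\eps\|_{L^q(\cQ_R)}\le C\|\nabla\phi\|_{L^q(\cQ_{R+\eps})}.
\end{equation}
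If $|k|<\eps$, then $|T_k\phi|\le|k|^2[\nabla\phi]_\eps$. For any $k$ we have $|T_k\phi|\le2\sup|\phi|+|k||\nabla\phi|$. So, for fixed $L$ and every $\eps\in(0,1)$,
\begin{equation}\label{eq:jump}
\int\sup_{|k|\le L\bg}|T_k\phi|\,\ud\nu^0\le\omega(\eps)[\nabla\phi]_\eps+C\eps^{-2}\big(|\nabla\phi|+\sup|\phi|\big),
\end{equation}
where $\omega(\eps)=L^2\int_{\{L\bg<\eps\}}\bg^2\ud\nu^0\to0$ as $\eps\to0$.

\begin{lemma}\label{lem:lin}
Let $q>d+2$, and let $A(t,w)$ be bounded, uniformly elliptic and uniformly continuous. Let $\phi\in W^{1,2}_q(\cQ_3)$, with $\phi=0$ on $\{w_1=0\}$ in the case of half-balls. Suppose that a.e.\ in $\cQ_2$ we have $|\phi|\le G$ and
\[
|\partial_t\phi+A:D^2\phi|\le\omega(\eps)[\nabla\phi]_\eps+K\eps^{-j}(|\nabla\phi|+G)\qquad\text{for all }\eps\in(0,1),
\]
where $j\ge2$ and $\omega(0+)=0$. Then $\|\phi\|_{W^{1,2}_q(\cQ_1)}\le C\|G\|_{L^q(\cQ_2)}$. The constant depends only on $d,q,j,K,\omega$ and the bounds and modulus of continuity of $A$.
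\end{lemma}

\begin{proof}
Put $\Phi(R)=\|\phi\|_{W^{1,2}_q(\cQ_R)}$ and take $1\le R<R+2s\le2$. The local $L^q$ estimate \cite[Ch.~VII]{Lie} gives
\[
\Phi(R)\le C\|\partial_t\phi+A:D^2\phi\|_{L^q(\cQ_{R+s})}+Cs^{-2}\|\phi\|_{L^q(\cQ_2)} .
\]
Use the hypothesis with $\eps=\eps_1s$, where $\eps_1$ is a small constant. Then apply \eqref{eq:max}, and interpolate $\nabla\phi$ between $\phi$ and $D^2\phi$. We get
\[
\Phi(R)\le\tfrac12\Phi(R+2s)+Cs^{-2j}\|G\|_{L^q(\cQ_2)} .
\]
Since $\Phi$ is finite, the iteration lemma \cite[Lem.~6.1]{Gi} concludes the proof.
\end{proof}

Suppose that \eqref{eq:loc} holds with equality in an open set. A difference quotient $\phi$ of $u$, in any direction of time-space, is bounded and satisfies
\[
|\partial_t\phi+a:D^2\phi|\le C\int|T_\gamma\phi|\,\ud\nu^0+C(1+|\nabla\phi|).
\]
By \eqref{eq:jump} and Lemma \ref{lem:lin}, $\partial_tu$ and $\nabla u$ belong locally to $W^{1,2}_q$. In particular, $\partial_tu$ and $D^2u$ satisfy H\"older bounds on compact subsets. We refer to this as the \emph{interior estimate}.

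\subsection{Continuity of the second derivatives}
In this subsection the $\cQ_R$ are full cylinders. We measure the data in \eqref{eq:loc} by
\[
\cE=\mathrm{Lip}(a)+\mathrm{Lip}(f)+\|\tilde b\|_{W^{1,\infty}}+\|\tilde r\|_{W^{1,\infty}}+\int\bg^2\ud\nu^0 .
\]
For $(t_0,z_0)\in\partial\cC$ and small $\rho$, put $u_\rho(t,z)=\rho^{-2}u(t_0+\rho^2t,z_0+\rho z)$. We keep in $\cA^0$ only the jumps with $\bg\le\rho$. For the others, we move the term $\nabla u\cdot\gamma$ into the drift and the term $u(t,z+\gamma)-u(t,z)$ into $f$. The latter term has Lipschitz constant $O(\bg)$ in space and $O(1)$ in time. Therefore $u_\rho$ solves a problem of the form \eqref{eq:loc}, with jumps $\gamma/\rho$ bounded by one and with
\begin{equation}\label{eq:scale}
\cE_\rho\le C\Big(\rho\,\cE+\int\bg\,(\bg\wedge\rho)\,\ud\nu^0\Big).
\end{equation}
This tends to zero with $\rho$, and it is at most $C\cE$. The functions $a$ and $F$ are simply composed with the dilation.

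Given $M$, we write $u\in\cN(\eta)$ if the following hold:
\begin{itemize}
\item $u\ge0$ on $\cQ_5$ and $0\in\partial\{u>0\}$;
\item $|\partial_tu|+|D^2u|+m+|\nabla_{t,z}m|\le M$;
\item \eqref{eq:loc} holds in $\cQ_4$ with $\bg\le1$ and $\cE+|a-\mathrm{Id}|+|F-1|\le\eta$.
\end{itemize}
In that case $|f-1|\le C\eta$. If also $|u-\frac12x_+^2|\le\eta$ on $\cQ_5$, we say that $u$ is \emph{$\eta$-flat}.

\begin{lemma}\label{lem:flat}
Let $c,\eta>0$. There is $\rho_\eta>0$ such that, at every $c$-regular point, $u_\rho$ is $\eta$-flat for some $\rho\in[\rho_\eta,1]$, after a linear change of $z$ and multiplication by a constant. The constant $M$, these two normalisations and their inverses are bounded in terms of $c$ and the data.
\end{lemma}

\begin{proof}
Take $c$-regular points $P_j$ and $\rho_j=j^{-1/2}$. Along a subsequence, $a(P_j)\to a_0$, $F(P_j)\to F_0$, and the functions $u_{\rho_j}$ centred at $P_j$ converge locally uniformly to some $U\ge0$. The limit has bounded $\partial_tU$ and $D^2U$. By \eqref{eq:F},
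\[
\partial_tU+a_0:D^2U=F_0\,1_{\{U>0\}}\quad\text{in }\R^{1+d}.
\]
Also $U(0)=0$, and $U$ satisfies \eqref{eq:reg} at the origin for every $\rho>0$. If $F_0\le0$, the strong maximum principle gives $U=0$ for $t\ge0$, which is impossible. As the points were arbitrary, $F$ is bounded away from zero on $c$-regular points. We normalise so that $a_0=\mathrm{Id}$ and $F_0=1$.

We now use the following result from \cite[Secs.~5--6]{CPS}, with time reversed. For such a $U$, every limit of $\lambda^{-2}U(\lambda^2t,\lambda z)$ as $\lambda\to0$ is, on $\{t\ge0\}$, either zero, or a polynomial, or $\frac12(z\cdot n)_+^2$ for a unit vector $n$. The two inequalities in \eqref{eq:reg} pass to the limit and exclude the first two cases. The limit equals $\frac12(z\cdot n)_+^2$ for $t<0$ too, because the modulus of the difference of two solutions is a subsolution of quadratic growth.

Hence, after a rotation, there is $\lambda\in(0,1)$ such that $u_{\lambda\rho_j}$ is $\eta$-flat for large $j$. Here we used \eqref{eq:scale}. If the lemma were false, we could choose $P_j$ with no admissible $\rho$ in $[1/j,1]$, a contradiction.
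\end{proof}

\begin{proposition}\label{prop:C2}
Let $P_0$ be $c$-regular. In suitable linear coordinates and in a neighbourhood of $P_0$, we have $\cC=\{x>x_*(t,y)\}$ with $x_*$ Lipschitz, and $\partial_{xx}u\ge c'>0$ in $\cC$. The functions $\partial_tu$ and $D^2u$ extend continuously to $\overline\cC$, with $\partial_tu=0$ on $\partial\cC$. The neighbourhood, $c'$ and the moduli of continuity depend only on $c$ and the data.
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that for every $\eps\in(0,1)$ there are $\eta,\delta>0$ such that each $\eta$-flat $u$ satisfies
\begin{equation}\label{eq:cone}
|\nabla_{t,y}u|\le\eps\,\partial_xu\quad\text{a.e.\ in }W=\{|t|<\tfrac12,\ |y|<\tfrac12,\ |x|<\delta\}.
\end{equation}
Let $e=e_x+e'/\eps$, where $e'$ is a unit vector in the $(t,y)$ variables. For small $s>0$ put $\phi=(u(\cdot+se)-u)/s$. Then $|\phi|\le M_1=CM/\eps$ on $\cQ_3$. By \eqref{eq:loc}, $(\partial_t+\cL^0)\phi\le C\eta/\eps$ a.e.\ in $\{u>0\}$.

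Suppose that $\phi(P_1)<0$ for some $P_1\in W$. Let $M_2=M_1+1$, let $\Lambda$ be a large multiple of $M_2$, and put $\delta=1/\Lambda$. Consider
\[
\Psi(P)=\phi(P)-\Lambda u(P)+M_2|P-P_1|^2\quad\text{on }\cQ_3\cap\{x\le3\delta/2\}.
\]
For small $\eta$ we have $\Lambda u\le1$ on this set, so $\Psi\ge0$ where $|P-P_1|\ge1$. On $\{\delta\le x\le3\delta/2\}$ the interior estimate shows that $\phi-\Lambda u$ is uniformly close to $x-x^2/(2\delta)\ge3\delta/8$, if $\eta$ and $s$ are small. Thus $\Psi$ has a negative minimum at a point $P_2$ with $x_2<\delta$ and $|P_2-P_1|<1$. Moreover $u(P_2)>0$, since $\phi\ge0$ wherever $u=0$. Almost everywhere near $P_2$,
\begin{equation}\label{eq:Psi}
(\partial_t+\cL^0)\Psi\le C\eta/\eps-\Lambda/2+CM_2\le-\Lambda/4 .
\end{equation}

On the other hand, $\nabla\Psi(P_2)=0$, and $T_\gamma\Psi(P_2)\ge0$ unless $\bg\ge\delta/2$. The jumps with $\bg\ge\delta/2$ have mass at most $4\eta/\delta^2$. So the continuous function $(\tilde b\cdot\nabla-\tilde r+\cA^0)\Psi$ is at least $-C(\Lambda)\eta$ at $P_2$. By the maximum principle for $W^{1,2}_q$ functions \cite{Tso}, the essential upper limit of $\partial_t\Psi+a:D^2\Psi$ at $P_2$ is non-negative. For small $\eta$ this contradicts \eqref{eq:Psi}. Hence $\phi\ge0$ in $W$, which proves \eqref{eq:cone}. In particular, near the origin $\partial\{u>0\}$ is the graph of an $\eps$-Lipschitz function $x_*(t,y)$.

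\emph{Step 2.} We claim that for every $\eps>0$ there are $\eta,\delta>0$ such that each $\eta$-flat $u$ satisfies
\begin{equation}\label{eq:hess}
|\partial_tu|+|D^2u-e_x\otimes e_x|\le\eps\quad\text{in }\{u>0\}\cap\cQ_\delta .
\end{equation}
Otherwise there are $\eta_j$-flat functions $u_j$ and points $P_j$ at which \eqref{eq:hess} fails, with $\eta_j\to0$ and $P_j\to0$ as fast as we wish. We may assume that \eqref{eq:cone} holds for $u_j$ with constant $1/j$, in a box much larger than $|P_j|^{1/2}$.

Rescale $u_j$ about the boundary point below $P_j$, so that $P_j$ becomes $(0,e_x)$. By \eqref{eq:scale} the new functions belong to $\cN(C\eta_j)$. Their positivity sets converge to $\{x>0\}$. By \eqref{eq:cone}, any limit depends on $x$ alone. It vanishes for $x\le0$ and has second derivative $1$ for $x>0$, so it equals $\frac12x_+^2$. By the interior estimate, $\partial_tu_j$ and $D^2u_j$ converge at $(0,e_x)$. This is a contradiction.

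\emph{Step 3.} Lemma \ref{lem:flat} and Steps 1 and 2, with a fixed small $\eps$, give the Lipschitz graph and the lower bound on $\partial_{xx}u$. These imply that all nearby boundary points are $c''$-regular, with $c''$ depending only on $c$ and the data. Apply Lemma \ref{lem:flat} and Step 2 at each of them, with $\eps$ arbitrary. Then $|\partial_tu|$ and the oscillation of $D^2u$ are at most $C\eps$ in the part of $\cC$ within a fixed distance of that point. Together with the interior estimate, this gives a uniform modulus of continuity.
\end{proof}

\subsection{The Legendre transform}\label{sec:leg}
We use the coordinates of Proposition \ref{prop:C2}. Any coordinates in which $\cC=\{x>x_*\}$ and $\partial_{xx}u\ge c'$ in $\cC$ would do equally well. For $w=(p,y)$ with $0\le p\le p_0$, define locally
\[
V(t,p,y)=\max_x\big(px-u(t,x,y)\big),\qquad X=V_p,\qquad \mathbf z(t,w)=(X(t,w),y).
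\]
Subscripts now denote derivatives. For $p>0$ the maximiser is $X$ and it solves $u_x=p$. At the point $\mathbf z$ we have $u=pV_p-V$, $u_t=-V_t$, $u_y=-V_y$ and
\[
u_{xx}=\frac1{V_{pp}},\qquad u_{xy}=-\frac{V_{py}}{V_{pp}},\qquad u_{yy}=-V_{yy}+\frac{V_{py}\otimes V_{py}}{V_{pp}} .
\]
Thus $V_t$ and $D^2V$ are continuous up to $\{p=0\}$, and $V_{pp}$ lies between two positive constants. Moreover,
\begin{equation}\label{eq:trace}
V(t,0,y)=0,\qquad V_p(t,0,y)=x_*(t,y).
\end{equation}
Equation \eqref{eq:loc} becomes, for $p>0$,
\begin{equation}\label{eq:V}
V_t+\cF(D^2V,\nabla V,V,t,w)+f(t,X,y)=N,\qquad N=\int R\,m\,\ud\nu^0 .
\end{equation}
Here $R=T_\gamma u$, and $R$, $\gamma$ and $m$ are evaluated at $(t,\mathbf z(t,w))$. The function $\cF$ is $C^2$. Its derivative with respect to $D^2V$ is $A=\Gamma a\Gamma^\top$, where $\Gamma$ is the Jacobian matrix of $z\mapsto(u_x,y)$. So $A$ is uniformly elliptic and uniformly continuous.

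Take $\eps_0$ much smaller than the size of the chart. By duality, $u(t,x',y')=\max_{p'\ge0}(p'x'-V(t,p',y'))$, and the maximum is attained at $p'=u_x(t,x',y')$. This holds in $\cS$ as well, with $p'=0$. Insert $(x',y')=\mathbf z+\gamma$, where $\gamma=(\gamma^x,\gamma^y)$, and put $\sigma=p'-p$. We obtain the key identity
\begin{equation}\label{eq:bellman}
R=\max_{\sigma\ge-p,\ |\sigma|\le L\bg}\Psi(\sigma),\qquad\Psi(\sigma)=\sigma\gamma^x-T_{(\sigma,\gamma^y)}V(t,w),
\end{equation}
where $L$ bounds $|D^2u|$. We call the directions $t$ and $y$ \emph{tangential}. A tangential shift does not change the set over which we maximise.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:lin} on half-cylinders, after a dilation, and shrink the chart at each step. A superscript $\pm$ denotes a shift by $\pm se$, where $e$ is a tangential unit vector and $s>0$. We write $k=(\sigma,\gamma^y)$ and $k^\pm=(\sigma,(\gamma^y)^\pm)$.

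\emph{Step 1: first differences.} The function $\phi=(V^+-V)/s$ is bounded and vanishes on $\{p=0\}$. Since $X^+-X=s\phi_p$,
\[
|\gamma^+-\gamma|\le Cs\bg(1+|\nabla\phi|),\qquad|m^+-m|\le Cs(1+|\nabla\phi|).
\]
The gradient of $T_kV$ with respect to $k$ is $\nabla V(w+k)-\nabla V(w)=O(\bg)$. Hence, uniformly in $\sigma$,
\begin{equation}\label{eq:first}
|\Psi^+(\sigma)-\Psi(\sigma)|\le s|T_{k^+}\phi|+Cs\bg^2(1+|\nabla\phi|).
\end{equation}
Taking maxima gives the corresponding bound for $|R^+-R|$. Also $|R|\le C\bg^2$. So the difference quotient of \eqref{eq:V} satisfies
\[
|\phi_t+A_s:D^2\phi|\le C\int\sup_{|k|\le C\bg}|T_k\phi|\,\ud\nu^0+C(1+|\nabla\phi|).
\]
The averaged matrices $A_s$ are elliptic and continuous, uniformly in $s$. By \eqref{eq:jump} and Lemma \ref{lem:lin}, $\phi$ is bounded in $W^{1,2}_q$ uniformly in $s$. Thus
\begin{equation}\label{eq:one}
V_t,\ \nabla_yV\in W^{1,2}_q\qquad\text{for every }q<\infty .
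\end{equation}

\emph{Step 2: second differences.} Let $e$ be a direction in the $y$ variables, and put
\[
\phi_\pm=\frac{V^\pm-V}s,\qquad\phi=\frac{V^++V^--2V}{s^2},\qquad H=1+[\nabla\phi_+]_{C\eps_0}+[\nabla\phi_-]_{C\eps_0}.
\]
The functions $\phi$ and $\nabla\phi_\pm$ are bounded because $D^2V$ is. By Step 1 and \eqref{eq:max}, $H$ is bounded in every $L^q$, $q<\infty$. We also have
\[
|\gamma^\pm-\gamma|\le Cs\bg,\qquad|\gamma^++\gamma^--2\gamma|\le Cs^2\bg(1+|\nabla\phi|),
\]
and the same bounds for $m$, without the factor $\bg$.

Let $\sigma_0$ maximise $\Psi$. We have $\Psi'(\sigma)=\gamma^x-V_p(w+k)+V_p(w)$. It follows that $\Psi''\le-c_1<0$ and $|(\Psi^\pm-\Psi)'|\le Cs\bg H$. Therefore
\[
\Psi^\pm(\sigma)\le\Psi^\pm(\sigma_0)-\tfrac{c_1}2|\sigma-\sigma_0|^2+Cs\bg H|\sigma-\sigma_0|
\]
for all admissible $\sigma$, and so
\begin{equation}\label{eq:env}
0\le R^\pm-\Psi^\pm(\sigma_0)\le Cs^2\bg^2H^2 .
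\end{equation}
Now fix $\sigma=\sigma_0$. Then
\begin{gather*}
T_{k^\pm}V^\pm=T_{k^\pm}V+sT_k\phi_\pm+O(s^2\bg^2H),\\
|T_{k^+}V+T_{k^-}V-2T_kV|\le C\bg|k^++k^--2k|+C\max_\pm|k^\pm-k|^2 .
\end{gather*}
Combining these with \eqref{eq:env} and $\phi_++\phi_-=s\phi$, we obtain
\[
\Big|\frac{R^++R^--2R}{s^2}+T_k\phi\Big|\le C\bg^2\big(H^2+|\nabla\phi|\big).
\]
By \eqref{eq:first}, $|R^\pm-R|\le Cs\bg^2H$, so the terms coming from differences of $m$ obey the same bound. Apply Taylor's formula to $\cF$ and to $f$, which is $C^{1,1}$ in space. The second difference of \eqref{eq:V} then gives
\[
|\phi_t+A:D^2\phi|\le C\int\sup_{|k|\le C\bg}|T_k\phi|\,\ud\nu^0+C\big(|\nabla\phi|+H^2+|D^2\phi_+|^2+|D^2\phi_-|^2\big).
\]
The last three terms are bounded in every $L^q$. By Lemma \ref{lem:lin}, $V_{ee}\in W^{1,2}_q$. By polarisation, $D^2_yV\in W^{1,2}_q$ for every $q<\infty$.

\emph{Step 3: conclusion.} By \eqref{eq:trace}, the functions $\partial_tx_*$, $\nabla_yx_*$ and $D^2_yx_*$ are the values on $\{p=0\}$ of the $p$-derivatives of $V_t$, $\nabla_yV$ and $D^2_yV$. They therefore belong to $C^{\beta/2,\beta}$ for all $\beta<1$. The continuity statements are in Proposition \ref{prop:C2}. Since $\nabla u=0$ on the boundary, $D^2u$ annihilates tangent vectors there. The formula for $D^2u$ follows from \eqref{eq:F}.
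\end{proof}

\section{Smoothness of the stopping boundary: jumps with a density}\label{sec:smooth}

A maximum such as \eqref{eq:bellman} cannot be differentiated a third time for a single jump. If the jumps have a smooth density, further derivatives can be placed on the density instead.

\begin{assumption}\label{ass:ker}
We have
\[
(\cA f)(t,z)=\int_{\R^d}\big(f(t,z+\zeta)-f(t,z)-1_{\{|\zeta|<1\}}\nabla f(t,z)\cdot\zeta\big)\kappa(t,z,\zeta)\,\ud\zeta .
\]
There is a positive non-increasing function $\bar\kappa$, with $\int(|\zeta|^2\wedge1)\bar\kappa(|\zeta|)\ud\zeta<\infty$, such that for all multi-indices $\alpha,\mu$
\[
|\partial^\alpha_{t,z}\partial^\mu_\zeta\kappa(t,z,\zeta)|\le C_{\alpha\mu}(|\zeta|\wedge1)^{-|\mu|}\,\bar\kappa(|\zeta|).
\]
\end{assumption}

This is \eqref{eq:A} with $\gamma=\zeta$, $\nu=\bar\kappa\,\ud\zeta$ and $m=\kappa/\bar\kappa$. It covers Gaussian jumps, and tempered stable jumps of any order in $[0,2)$ with a smooth angular density. For $d=1$ it includes the Kou and CGMY jump measures.

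\begin{theorem}\label{thm:smooth}
Let Assumptions \ref{ass:all} and \ref{ass:ker} hold.
\begin{itemize}
\item[(a)] Near a regular point, all derivatives $\partial_y^\alpha x_*$ and $\partial_t\partial_y^\alpha x_*$ exist and are continuous.
\item[(b)] If all points of $\partial\cC\cap\cO$ are $c$-regular for the same $c$, then $\partial\cC\cap\cO$ is a $C^\infty$ hypersurface of $\R^{1+d}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\kappa=\kappa^0+\kappa^1$ according to the splitting of $\nu$. Now $\cF$ is smooth, and $f$ is a smooth function minus $\int v(t,z')\kappa^1(t,z,z'-z)\ud z'$. Consider the following property.
\begin{itemize}
\item[$(H_j)$] For all $I'\Subset I$, $q<\infty$ and $i\le j$, we have $\|\partial_t^i\int v\psi\,\ud z\|_{L^q(I')}\le C\|\psi\|_{C^j}$ for every smooth $\psi(t,z)$ that vanishes for $z$ outside some unit ball. The constant does not depend on the ball.
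\end{itemize}
Property $(H_1)$ holds because $v$ is Lipschitz. Assume $(H_j)$. Decompose $\kappa^1$ by a partition of unity and use Sobolev's inequality in $z$. For $i\le j$, any $\mu$ and any $\eps_0$, we find that $\partial_t^i\partial_z^\mu f$ is bounded in $L^q_tL^\infty_z$ on the charts, uniformly. The derivatives $\partial_z^\mu f$ are bounded.

\emph{Step 1: a formula for $N$.} Extend $X$ to $p<0$ by $X(t,p,y)=x_*(t,y)+p$. Then $w\mapsto\mathbf z(t,w)$ is bi-Lipschitz. We parametrise the jumps by $\theta=(\theta^p,\theta^y)\in\R^d$, setting
\[
\zeta=\mathbf z(t,w+\theta)-\mathbf z(t,w),\qquad J=X_p(t,w+\theta),\qquad k=\big((p+\theta^p)_+-p,\ \theta^y\big).
\]
Then $\ud\zeta=J\ud\theta$, $|k|\le|\theta|$, and $|\zeta|$ is comparable to $|\theta|$. The maximiser in \eqref{eq:bellman} is $\sigma=k^p$, so $R=k^p\zeta^x-T_kV$. The vector $k$ does not depend on $(t,y)$.

Let $\partial$ be a tangential derivative. By \eqref{eq:one} and the uniqueness of the maximiser, $\partial R=-T_k\partial V$ at fixed $\zeta$. We differentiate $N$ at fixed $\zeta$, and only afterwards change variables. This gives
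\begin{equation}\label{eq:dN}
\partial N=\int\Big(-(T_k\partial V)\,\kappa^0+(k^p\zeta^x-T_kV)\big(\partial\kappa^0+\partial X\,\partial_x\kappa^0\big)\Big)J\,\ud\theta .
\end{equation}
Here $\kappa^0$ and its partial derivatives are evaluated at $(t,\mathbf z(t,w),\zeta)$. Because of this order of operations, no derivative of $J$ appears.

\emph{Step 2: tangential derivatives.} Assume $(H_j)$. We claim that, near a regular point, $\partial^\alpha V\in W^{1,2}_q$ for all $q<\infty$ and every tangential multi-index $\alpha$ with at most $j$ time derivatives. The bounds depend only on $\alpha$, $q$, $c$ and the data.

Fix the largest order $|\alpha|$ in advance. Take $\eps_0$ so small that we may shrink the chart by $C\eps_0$ at each step. The case $|\alpha|=1$ is \eqref{eq:one}. Let $|\alpha|\ge2$, assume the claim for all $\mu\le\alpha$ with $\mu\ne\alpha$, and write $\alpha=\alpha'+e$. For those $\mu\neq0$ we have
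\begin{equation}\label{eq:factors}
|T_k\partial^\mu V|\le|\theta|^2H_\mu,\qquad|\partial^\mu\zeta|=|\partial^\mu X(w+k)-\partial^\mu X(w)|\le|\theta|H_\mu ,
\end{equation}
where $H_\mu=[\nabla\partial^\mu V]_{C\eps_0}$ belongs to every $L^q$. The functions $\partial^\mu X$ and $\partial^\mu J$ are also bounded in every $L^q$, uniformly in $\theta$.

Compute $\partial^{\alpha'}N$ by applying the remaining derivatives to \eqref{eq:dN}, at fixed $p$ and $\theta$. Each term contains one factor of size $|\theta|^2$ and one derivative of $\kappa^0$. Each $\zeta$-derivative of $\kappa^0$ costs $|\theta|^{-1}$, and it comes with a factor $\partial^\mu\zeta$ of size $|\theta|$. The full index $\alpha'$ occurs in only two terms:
\[
-(T_k\partial^{\alpha'}V)\,\kappa^0J\qquad\text{and}\qquad R\,\partial^{\alpha'}X\,\partial_x\kappa^0J .
\]
Let $\phi$ be the difference quotient of $\partial^{\alpha'}V$ in the direction $e$. Take the same difference quotient of $\partial^{\alpha'}N$, factor by factor. The terms containing $\phi$ are bounded by $C(|T_k\phi|+|\theta|^2|\nabla\phi|)\bar\kappa(c_1|\theta|)$, for some $c_1>0$. All other terms involve only indices covered by the induction hypothesis. By \eqref{eq:factors} and H\"older's inequality, their $L^q$ norms are at most $C|\theta|^2\bar\kappa(c_1|\theta|)$. This is integrable over $\{|\theta|\le C\eps_0\}$.

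We treat the local terms of \eqref{eq:V} by the chain rule, using $(H_j)$ for $f$. Altogether,
\[
|\phi_t+A:D^2\phi|\le C\int_{|\theta|\le C\eps_0}|T_k\phi|\,\bar\kappa(c_1|\theta|)\,\ud\theta+C|\nabla\phi|+G,
\]
where $G$ and $\phi$ are bounded in every $L^q$, uniformly in the increment. The region $|\theta|<\eps$ contributes at most $\omega(\eps)[\nabla\phi]_\eps$, with $\omega(0+)=0$. In the remaining region $\bar\kappa\le C\eps^{-d-2}$, and $\phi(w+k)=0$ unless $k=\theta$. So that region contributes at most
\[
C\eps^{-d-2}\big(\|\phi(t,\cdot)\|_{L^1}+|\phi|+|\nabla\phi|\big).
\]
Lemma \ref{lem:lin} proves the claim. By \eqref{eq:trace}, $\partial^\alpha x_*$ is continuous near the point. All nearby boundary points are regular, so the case $j=1$ gives (a).

\emph{Step 3: time derivatives.} Under the hypothesis of (b), we show that $(H_j)$ implies $(H_{j+1})$. By Proposition \ref{prop:C2} and Step 2, a neighbourhood of $\partial\cC$ of fixed width is covered by charts of fixed size. In each of them $\partial_t^iV$ is uniformly bounded in $W^{1,2}_q$ for $i\le j$. By a partition of unity, it suffices to consider three cases for the support of $\psi$.

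If $\psi$ is supported in a chart, then $v=g+u$ with $g$ smooth, and
\[
\int u_t\,\psi\,\ud z=-\int_{\{p>0\}}V_t\,\psi(t,X,y)\,X_p\,\ud w .
\]
Differentiating $j$ times involves only $\partial_t^{i+1}V$, $\partial_t^iV_p$ and $\partial_t^iV_{pp}$ with $i\le j$. All of these are bounded in every $L^q$.

If $\psi$ is supported in $\cS$, then $v=g$ is smooth on its support.

Finally, let $\psi$ be supported in $\cC$, at a fixed distance from $\cS$. There $(\partial_t+\cL^0)v=-\int v(t,z')\kappa^1\ud z'$. This equation is linear. The argument of Step 2, applied to $v$ on full cylinders with $k=\zeta=\theta$ and $J=1$, bounds $\partial_t^jv$ in $W^{1,2}_q$.

Thus $(H_{j+1})$ holds. By induction $(H_j)$ holds for all $j$, and Step 2 gives (b).
\end{proof}

\subsection{Sufficient conditions in L\'evy models}
We now verify our hypotheses at every boundary point for two classes of problems. The first is the analogue, in any dimension, of the monotone problems in \cite{CDP}.

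\begin{proposition}\label{prop:levy}
Let $Z$ be a L\'evy process in $\R^d$ with non-degenerate Gaussian part and arbitrary L\'evy measure. Let $r\ge0$ be constant, with $r>0$ if $T=\infty$. Assume one of the following.
\begin{itemize}
\item[(a)] The gain $g$ and all its derivatives are bounded. The function $h=(\partial_t+\cL-r)g$ satisfies $\partial_xh\ge0$ everywhere, and $\partial_xh\ge\delta>0$ within a fixed distance of $\partial\cC$.
\item[(b)] $T<\infty$, $r>0$ and $g(z)=(K-\sum_{i=1}^d\e^{z_i})_+$ with $K>0$.
\end{itemize}
Then, for each $I\Subset(0,T)$, Assumption \ref{ass:all} holds and all points of $\partial\cC\cap\cO$ are $c$-regular for one $c>0$.
\end{proposition}

\begin{proof}
We take $Z_0=0$ and write $\hat Z_s=(s,Z_s)$.

\emph{Step 1: Assumption \ref{ass:all}.} In both cases $g$ is bounded, Lipschitz and semiconvex in $z$, and hence so is $v$. In case (a),
\begin{equation}\label{eq:uh}
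u(t,z)=\sup_{\tau\le T-t}\E\int_0^\tau\e^{-rs}h\big((t,z)+\hat Z_s\big)\ud s,
\end{equation}
so $v$ is Lipschitz in time.

In case (b), put $G_s(z)=\E g(z+Z_s)$. By semiconvexity, $g(z+Z_s)+Cs$ is a submartingale, so $v(T-s,\cdot)\le G_s+Cs$. Dynamic programming gives
\[
0\le v(t-s,z)-v(t,z)\le\E\big[(v(T-s,\cdot)-g)(z+Z_{T-t})\big]\le G_{T-t+s}(z)-G_{T-t}(z)+Cs .
\]
By Gaussian smoothing, $\partial_sG_s=\cL G_s$ is bounded for $s$ away from zero. Thus $v$ is Lipschitz on $\cO$. Next, $v>0$ before $T$. With probability bounded below, all coordinates of $Z_{T-t}$ are less than $-1$, so $v$ is bounded away from zero on $\{g>0\}\cap\cO$. Hence $\cS$ stays at a positive distance from the kink of $g$. In both cases Lemma \ref{lem:W} gives (iv).

\emph{Step 2: derivatives and the stopping time.} Fix a small $\rho_1$. Let $P\in\cC$ be within distance $8\rho_1$ of $\partial\cC$, and let $\tau$ be optimal at $P$. Put
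\[
\vartheta=\inf\{s:|\hat Z_s|\ge\rho_1\},\qquad\varsigma=\tau\wedge\vartheta,\qquad\Theta(P)=\E\varsigma>0 .
\]
Apply Dynkin's formula to a non-negative smooth function that vanishes at $0$ and equals $1$ outside the ball of radius $\rho_1$. This gives $\P(\varsigma=\vartheta)\le C\Theta(P)$. Let $e=e_x$ in case (a) and $e=(1,\dots,1)$ in case (b). We claim that
\begin{equation}\label{eq:Theta}
\partial_eu\ge c_1\Theta,\qquad|\nabla_{t,z}u|\le C\Theta,\qquad D^2u\ge-C\Theta\,\mathrm{Id}.
\end{equation}
These derivatives exist by the interior estimate.

For the first inequality, use $\tau$ at the point $P+se$. In case (a) the claim follows from \eqref{eq:uh}. In case (b) we have $g(z+se)\ge\e^sg(z)-(\e^s-1)K$ for all $z$, with equality near $P$. Hence
\[
u(P+se)\ge\e^su(P)+(\e^s-1)K\big(1-\E\e^{-r\tau}\big),
\]
and $1-\E\e^{-r\tau}$ is at least a constant multiple of $\Theta(P)$.

For the other two, let $\Delta$ be a first difference in time-space ($j=1$) or a symmetric second difference in space ($j=2$), with a small step $k$. Let $\tilde g$ have bounded derivatives and agree with $g$ within distance $2\rho_1$ of $P$. The martingale property at $P$ and the supermartingale property at the shifted points give
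\[
\Delta v(P)\ge\E\big[\e^{-r\varsigma}\Delta v(P+\hat Z_\varsigma)\big].
\]
On $\{\varsigma<\vartheta\}$ the point $P+\hat Z_\varsigma$ lies in $\cS$, so $\Delta v\ge\Delta\tilde g$ there. On $\{\varsigma=\vartheta\}$ both differences are $O(|k|^j)$. Dynkin's formula for $\Delta\tilde g$ now yields $\Delta u(P)\ge-C|k|^j\Theta(P)$. This proves \eqref{eq:Theta}.

\emph{Step 3: regularity.} Choose linear coordinates with $e=e_x$, and let $(t_0,x_0,y_0)=P_0\in\partial\cC$. By \eqref{eq:Theta}, $|\nabla_{t,z}u|\le Cu_x$ near $P_0$. So $\partial\cC$ is a Lipschitz graph $x_*(t,y)$, which gives the density bound in \eqref{eq:reg}.

Also $D^2u\ge-Cu_x\mathrm{Id}$. By implicit differentiation, the level sets $\{u=\eps\}$ are graphs whose Hessians in $y$ are bounded above, uniformly in $\eps$. Letting $\eps\to0$, we see that $x_*$ is uniformly semiconcave in $y$. Hence, for a bounded vector $\xi$ and a large constant $C$, the function
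\[
\ell=x-x_0-\xi\cdot(y-y_0)-C|y-y_0|^2-C(t-t_0)
\]
is non-positive on $\cS\cap\{t\ge t_0\}$ within distance $2\rho_1$ of $P_0$. Apply Dynkin's formula to a bounded smooth extension of $\ell$, starting from $P=P_0+se$ and stopping at $\varsigma$. We get
\[
s=\ell(P)\le C\,\P(\varsigma=\vartheta)+C\Theta(P)\le C\Theta(P).
\]
By \eqref{eq:Theta}, $u_x(P_0+se)\ge c_2s$, and so $u(P_0+se)\ge c_2s^2/2$. All constants are independent of $P_0$.
\end{proof}

\begin{corollary}\label{cor:put}
Consider the American put on a basket of any number of assets, in an exponential L\'evy model with non-degenerate Gaussian part and $r>0$. Before maturity, its whole exercise boundary has the regularity stated in Theorem \ref{thm:main}. If the L\'evy measure satisfies Assumption \ref{ass:ker}, the boundary is $C^\infty$ in time and space. The same holds for the problems in Proposition \ref{prop:levy}{\rm(a)}.
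\end{corollary}

\section{Optimality of the exponent}\label{sec:sharp}

Singularities arise where a jump carries one boundary point to another with a different normal.

\begin{theorem}\label{thm:sharp}
There is a perpetual problem in $\R^2$ that satisfies Proposition \ref{prop:levy}{\rm(a)}, with $\cL f=\Delta f+\lambda(f(\cdot+\zeta)-f)$, whose boundary $y\mapsto x_*(y)$ has the following property. For some $y_1$ and some $c_*\ne0$,
\[
x_*''(y)=x_*''(y_1)+c_*(y-y_1)\log|y-y_1|+O(|y-y_1|).
\]
In particular, $x_*$ is not $C^{2,1}$.
\end{theorem}

\begin{proof}
\emph{Step 1: the example.} Let $r=10$, $h=\tanh(x-3\cos y)$ and $\lambda\in[0,1]$, and let $\zeta$ be parallel to the $y$-axis. Put $g(z)=-\E\int_0^\infty\e^{-rs}h(z+Z_s)\ud s$, so that $(\cL-r)g=h$. By \eqref{eq:uh}, $0\le u\le0.1$ and $\cC=\{x>x_*^\lambda(y)\}\supset\{h>0\}$.

In $\cC$ we have $\Delta u\ge-h-0.1$. Suppose that $h\le-0.55$ on $B_1(z_0)$ and $u(z_0)>0$. The maximum principle, applied to $u-0.45|z-z_0|^2/4$, gives $\sup u>0.1$, which is impossible. Hence $\cS$ contains the origin and the set $\{x\le-5\}$. Thus $-5\le x^\lambda_*\le3$, $x^\lambda_*(0)\ge0$ and $x^\lambda_*(\pi)\le-3$. Proposition \ref{prop:levy}(a) applies, uniformly in $\lambda$.

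The function $x_*^0$ is even and non-constant. Choose $y_0>0$ with $(x_*^0)'(y_0)\ne0$, and set $\zeta=(0,-2y_0)$. As $\lambda\to0$, the value functions converge uniformly. By the uniform quadratic growth, so do the boundaries. By the uniform semiconcavity, they converge in $C^1_{\rm loc}$. The function $x_*^0(y)-x_*^0(y-2y_0)$ has a simple zero at $y_0$. So, for small $\lambda>0$, there is a point $z_1=(x_*(y_1),y_1)$ such that $z_1+\zeta\in\partial\cC$ and the tangents at these two points differ. We fix such a $\lambda$.

\emph{Step 2: the equation for $V_{yy}$.} We use Section \ref{sec:leg} in the original coordinates, with $N=0$ and $f=-h-\lambda u(\cdot+\zeta)$. By \eqref{eq:one}, $V_{yy}$ and $V_{py}$ are H\"older continuous. By \eqref{eq:V}, so is $V_{pp}$. Hence $D^2u$ is H\"older continuous up to the boundary, near both $z_1$ and $z_1+\zeta$. Schauder's estimate gives $V_y\in C^{2,\beta}$ up to $\{p=0\}$.

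The function $\phi=V_{yy}$ belongs to every $W^2_q$, vanishes on $\{p=0\}$, and solves
\[
A:D^2\phi=G_0+\lambda\,D^2u(\mathbf z+\zeta)[\mathbf z_y,\mathbf z_y],
\]
with $A$ and $G_0$ H\"older continuous. The last term is a H\"older function times the indicator of $\{\mathbf z+\zeta\in\cC\}$. At $w_1=(0,y_1)$, the vector $\mathbf z_y$ is tangent to $\partial\cC$ at $z_1$, so it is not tangent at $z_1+\zeta$. By the last formula of Theorem \ref{thm:main}, the H\"older factor is therefore non-zero at $w_1$. Also, the set $\{\mathbf z+\zeta\in\cC\}$ is bounded by a $C^{1,\beta}$ curve that meets $\{p=0\}$ transversally at $w_1$.

\emph{Step 3: the logarithm.} Make a linear change of variables that preserves the half-plane and gives $A(w_1)=\mathrm{Id}$. In polar coordinates $(\rho,\varphi)$ centred at $w_1$,
\[
\Delta\phi=c_0+c_1\,1_{\{0<\varphi<\varphi_0\}}+G_1,\qquad c_1\ne0,\quad\varphi_0\in(0,\pi).
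\]
The $L^3$ mean of $G_1$ over the half-disc of radius $\rho$ is $O(\rho^{\beta'})$ for some $\beta'>0$. With zero data on the flat boundary, the first two source terms have the particular solution
\[
\phi_0=\rho^2\Big(\frac{c_1\sin^2\varphi_0}{2\pi}\log\rho\,\sin2\varphi+\psi(\varphi)\Big),\qquad\psi\in C^1[0,\pi].
\]
Indeed, $\Delta(\rho^2\log\rho\sin2\varphi)=4\sin2\varphi$, and the remaining source is orthogonal to $\sin2\varphi$ on $(0,\pi)$.

Reflect $\phi-\phi_0$ oddly and apply the pointwise Schauder estimate \cite{C89}, followed by the $W^2_3$ estimate at each scale. This shows that $\nabla(\phi-\phi_0)$ differs from its value at $w_1$ by $O(\rho)$. Since $x_*''(y)=\phi_p(0,y)$, the claim follows.
\end{proof}

\section{Concluding remarks}\label{sec:last}

Theorem \ref{thm:main} shows that, at regular points of non-degenerate models, the second space derivatives of the value function are continuous up to the boundary. This is the property singled out in \cite[Sec.~5]{CDP} as the obstruction in higher dimensions. The two papers are complementary: the continuity theorem of \cite{CDP} allows the diffusion to degenerate in one direction, and our results do not.

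We make no claim about points where \eqref{eq:reg} fails. Such points occur already without jumps. Their presence is also the reason why Theorem \ref{thm:smooth}(b) has a hypothesis on the whole boundary. The jump integral averages the value function in space but not in time, so a loss of time regularity at a distant singular point can be felt at a regular one.

\end{document}
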